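\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\bG}{\mathbf G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Rm}{\mathcal R(\Sigma)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Algebraic length spectra of negatively curved surfaces]{Negatively curved surfaces with algebraic length spectrum have constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fricker and Furman proved that a negatively curved metric on a closed surface has the marked length spectrum of a quasi-Fuchsian group only if its curvature is constant. We prove the same for arbitrary linear representations, and hence for arbitrary actions on symmetric spaces of noncompact type, of any rank and with any invariant Finsler metric. A metric of nonconstant curvature is at positive Lipschitz distance from the set of all actions on a given symmetric space. For $\Hy^3$ this answers a question of Fricker and Furman. We also extend their gap theorem from $\Hy^3$ to every Riemannian symmetric space of noncompact type.
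\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed orientable surface of genus at least two, $\Gamma=\pi_1(\Sigma)$, and $\Rm$ the set of $C^\infty$ Riemannian metrics of negative curvature on $\Sigma$. An isometric action $\rho$ of $\Gamma$ has the \emph{length function} $\ell_\rho(\gamma)=\lim_n d(o,\rho(\gamma)^no)/n$. For $g\in\Rm$, the action on the universal cover gives the marked length spectrum $\ell_g$. We call a function on $\Gamma$ \emph{Fuchsian} if it is the marked length spectrum of a metric of constant negative curvature. Length functions are compared by
\[
\Delta(L,L')=\log\Big(\sup_{\gamma\ne1}\frac{L(\gamma)}{L'(\gamma)}\cdot\sup_{\gamma\ne1}\frac{L'(\gamma)}{L(\gamma)}\Big),
\]
with $\Delta=\infty$ if either function vanishes at some $\gamma\neq1$. On the space of hyperbolic metric structures on $\Gamma$, this is the Lipschitz distance $\rho_{\rm Lip}$ of \cite{FF}; see \cite{OR}.

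\subsection*{Previous results}
Otal \cite{Ot} and Croke \cite{Cr} proved that $\ell_g$ determines $g\in\Rm$ up to isometry. The main theorem of Fricker and Furman \cite{FF} says that
\[
\inf_{g\in\Rm}\Delta(\ell_\rho,\ell_g)>0
\]
for every quasi-Fuchsian action $\rho$ on $\Hy^3$ that is not Fuchsian. In particular, the two families meet only in Teichm\"uller space. They asked whether each $g$ of nonconstant curvature is likewise at positive distance from the whole quasi-Fuchsian space.

Their proof shows that $\ell_\rho$ violates an inequality satisfied by every $\ell_g$. Mart\'inez-Granado and Thurston \cite{MT} characterized the intersection functions $i(\nu,\cdot)$ of geodesic currents by inequalities of this kind. It follows that the gap for $\Hy^3$ holds with currents in place of metrics. These inequalities cannot separate $\Rm$ from Hitchin length functions or from sums of hyperbolic length functions, because those also come from currents \cite{MZ}. Jyothis and Mart\'inez-Granado \cite{JM} found further, quadratic, inequalities for nonpositively curved surfaces. These exclude certain sums of hyperbolic length functions of finite covers. I know of no earlier result covering general representations, and I have not found an answer to the question of \cite{FF} in the literature.

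\subsection*{New results}
Write $r(M)$ for the spectral radius of a matrix. Call $L:\Gamma\to\R$ \emph{algebraic} if, on some subgroup $\Gamma'$ of finite index,
\begin{equation}\label{alg}
L(\gamma)=F\big(\log r(\rho_1(\gamma)),\dots,\log r(\rho_s(\gamma))\big).
\end{equation}
Here the $\rho_i:\Gamma'\to\GL_{d_i}(\C)$ are arbitrary representations, and $F:\R^s\to\R$ is any continuous function with $F(tx)=tF(x)$ for $t>0$.

\begin{mthm}\label{A}
If $g\in\Rm$ and $\ell_g$ is algebraic, then $g$ has constant curvature.
\end{mthm}

For example, no real linear combination of hyperbolic, quasi-Fuchsian, Hitchin or other Anosov length functions is the marked length spectrum of a metric of nonconstant negative curvature.

Let $X$ be a symmetric space of noncompact type, and $\Isom(X)$ its Riemannian isometry group. Give $X$ a reversible Finsler metric invariant under the identity component $\Isom(X)^\circ$; the Riemannian metric is allowed. By an \emph{action on $X$} we mean any homomorphism $\Gamma\to\Isom(X)$ preserving this metric. Its length function is algebraic (see \S\ref{prelim}), so Theorem~\ref{A} applies to it. The conclusion is in fact uniform in the action.

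\begin{mthm}\label{B}
Fix $X$ and an invariant Finsler metric on it. If $g\in\Rm$ has nonconstant curvature, there is $\varepsilon>0$ such that $\Delta(\ell_g,\ell_\rho)\ge\varepsilon$ for every action $\rho$ on $X$.
\end{mthm}

The case $X=\Hy^3$ answers the question of \cite{FF} affirmatively. The next theorem extends the gap that they proved.

\begin{mthm}\label{C}
Give $X$ its Riemannian metric, and let $\rho$ be an action on $X$ such that $\ell_\rho$ is not Fuchsian. There is $\varepsilon>0$ such that $\Delta(\ell_\rho,\ell_g)\ge\varepsilon$ for every $g\in\Rm$, and more generally $\Delta(\ell_\rho,i(\nu,\cdot))\ge\varepsilon$ for every filling geodesic current $\nu$.
\end{mthm}

The constant in Theorem~\ref{B} must depend on the Finsler space $X$. Indeed, by the density theorem of \cite{JM}, every $\ell_g$ is a $\Delta$-limit of positive combinations of hyperbolic length functions transferred from finite covers. These are the length functions of induced actions on products of hyperbolic planes with weighted $\ell^1$ metrics. Thus every $\ell_g$ is a limit of algebraic length functions.

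The same examples show that the statement about currents in Theorem~\ref{C} fails for Finsler metrics. We do not decide whether its statement about $\Rm$ holds for them.

\subsection*{Method}
For Theorem~\ref{A} we expand $\ell_g(a^nb)$ as $n\to\infty$ in two ways. On the surface, the only exponentials that occur are powers of the multiplier of the closed geodesic $a$. In a linear group, values at $a$ of several roots occur. For suitable $a$, provided by a theorem of Prasad and Rapinchuk, these values are multiplicatively independent.

Expansions of periods near a homoclinic orbit by means of a normal form were used for billiards by De Simoi, Kaloshin and Leguil \cite{DKL}. The valued field in the proof of Theorem~\ref{B} is the usual tool for degenerating representations, as in \cite{Pa}. The proof of Theorem~\ref{C} starts from the inequality of \cite{FF}. It ends with a blow-up argument of the kind used for Bowen-type rigidity theorems \cite{Bo,DK}.

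\section{Preliminaries}\label{prelim}

Passing to a subgroup of finite index replaces $(\Sigma,g)$ by a finite cover. This does not affect whether the curvature is constant. It does not change $\Delta$ either, since $\ell(\gamma^k)=k\ell(\gamma)$ for $k\geq1$.

\subsection*{Aligned pairs}
Each $\gamma\ne1$ has attracting and repelling fixed points $\gamma^\pm$ on the circle $\partial\Gamma$. The pairs $(\gamma^-,\gamma^+)$ are dense in $\partial\Gamma\times\partial\Gamma$. Call $(a,b)$ \emph{aligned} if $a^-,b^-,b^+,a^+$ are distinct and occur in this cyclic order, for one of the two orientations. By \cite[Theorem 2.1 and its proof]{FF}, if $(a,b)$ is aligned, then so is $(a,ab)$, and
\begin{equation}\label{strict}
\ell_g(ab)>\ell_g(a)+\ell_g(b)\qquad(g\in\Rm).
\end{equation}
Call $L$ \emph{superadditive} if $L(ab)\ge L(a)+L(b)$ for all aligned pairs. For every geodesic current $\nu$, the function $i(\nu,\cdot)$ is superadditive \cite{MT}.

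\subsection*{Zariski closures}
We use the standard theory of reductive groups as in \cite{BQ}. Suppose that representations $\rho_1,\dots,\rho_s$ of $\Gamma$ are given. Regard them as real and replace them by their semisimplifications, which does not change the moduli of eigenvalues. After passing to a subgroup of finite index, the Zariski closure $\mathbf H$ of the image of $\bigoplus\rho_i$ is connected and reductive. Let $\bG$ be its adjoint group and $\sigma:\Gamma\to\bG(\R)$ the resulting homomorphism, which has Zariski-dense image.

A Cartan subspace of $\mathbf H(\R)$ splits as $\fa\oplus\fz$, where $\fa$ is a Cartan subspace of $\bG(\R)$ and $\fz$ is central. The Jordan projection of the image of $\gamma$ has the form
\[
v(\gamma)=(\lambda(\gamma),z(\gamma))\in\fa^+\times\fz .
\]
Here $z$ is a homomorphism, and $\lambda(\gamma^{-1})=\iota\lambda(\gamma)$ for a linear involution $\iota$. The logarithms of the moduli of the eigenvalues of the $\rho_i(\gamma)$ are the values at $v(\gamma)$ of a fixed list of linear forms. These forms span $(\fa\oplus\fz)^*$.

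In both uses of this construction, a homogeneous function of $v(\gamma)$ is positive on nontrivial commutators. So we may assume $\fa\ne0$. Let $\Pi$ be the set of simple restricted roots. Call $\gamma$ \emph{loxodromic} if $\alpha(\lambda(\gamma))>0$ for all $\alpha\in\Pi$; then $\sigma(\gamma)$ is semisimple. We need four known results.

\begin{itemize}
\item[(T)] (Tits \cite{Ti}; see \cite{BQ}.) For each $\alpha\in\Pi$ there is an irreducible real representation $\tau_\alpha:\bG\to\SL(V_\alpha)$ whose highest restricted weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$. Its highest restricted weight space is a line, whose stabilizer is the maximal parabolic subgroup associated with $\alpha$. The $\chi_\alpha$ form a basis of $\fa^*$. Writing $\tau_\alpha(\gamma)$ for $\tau_\alpha(\sigma(\gamma))$, we have $\log r(\tau_\alpha(\gamma))=\chi_\alpha(\lambda(\gamma))$. If $\gamma$ is loxodromic, $\tau_\alpha(\gamma)$ has a unique eigenvalue of largest modulus, and it is simple.

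\item[(AMS)] (Abels, Margulis and Soifer \cite{AMS}; Benoist \cite{Be}.) There is a finite set $E\subset\Gamma$ such that for each $\gamma$, some $\gamma f$ with $f\in E$ is loxodromic and has $\lambda(\gamma f)$ within a uniform distance of the Cartan projection of $\sigma(\gamma)$. Applying this to $\gamma^n$ shows that every $v(\gamma)$ is a limit of vectors $v(\gamma_n)/n$ with $\gamma_n$ loxodromic.

\item[(B)] (Benoist \cite{Be}.) The closure of the union of the rays $\R_+\lambda(\gamma)$, with $\gamma$ loxodromic, has nonempty interior in $\fa$.

\item[(PR)] (Prasad and Rapinchuk \cite[Theorem 2]{PR}.) Every Zariski-dense subgroup of $\bG(\R)$ contains a loxodromic element that generates a Zariski-dense subgroup of a maximal torus of $\bG$.
\end{itemize}

For loxodromic $a$, let $\pi_\alpha(a)$ be the rank one spectral projection of $\tau_\alpha(a)$ onto its top eigenline.

\begin{lemma}\label{prod}
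Let $a_1,\dots,a_k$ be loxodromic, and let $b_1,\dots,b_k\in\Gamma$ satisfy
\begin{equation}\label{transv}
\pi_\alpha(a_i)\tau_\alpha(b_i)\pi_\alpha(a_{i+1})\ne0\qquad(\alpha\in\Pi,\ i\in\mathbb Z/k).
\end{equation}
For $t_i>0$ put $\gamma_n=a_1^{\lfloor nt_1\rfloor}b_1\cdots a_k^{\lfloor nt_k\rfloor}b_k$. Then $v(\gamma_n)/n\to\sum t_iv(a_i)$.
\end{lemma}

\begin{proof}
Divide $\tau_\alpha(\gamma_n)$ by the product of the top eigenvalues of the $\tau_\alpha(a_i)^{\lfloor nt_i\rfloor}$. The result converges to $\prod_i\pi_\alpha(a_i)\tau_\alpha(b_i)$, which has nonzero trace by \eqref{transv}. Hence $\chi_\alpha(\lambda(\gamma_n))=n\sum t_i\chi_\alpha(\lambda(a_i))+O(1)$ for every $\alpha$. The corresponding statement for $z$ holds because $z$ is a homomorphism.
\end{proof}

By irreducibility, each condition in \eqref{transv} asks that $\sigma(b_i)$ lie in a nonempty Zariski-open set. Since $\bG$ is connected, $\sigma(\Gamma)$ meets every finite intersection of such sets.

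Finally, let $X$ be as in the introduction. The stable length of an element of $\Isom(X)^\circ$ is a fixed norm of its Jordan projection. Applying (T) to this group gives representations $\tau_1,\dots,\tau_s$ of determinant one and a norm $N$ on $\R^s$, independent of $\rho$, such that
\begin{equation}\label{norm}
\ell_\rho(\gamma)=N\big((\log r(\tau_i\rho(\gamma)))_{i\le s}\big)\qquad\text{whenever }\rho(\gamma)\in\Isom(X)^\circ .
\end{equation}
Since $\Isom(X)$ has finitely many components, $\ell_\rho$ is algebraic.

\section{The expansion on a surface}

\begin{prop}\label{exp}
Let $g\in\Rm$ and $a,b\in\Gamma$ with $a\ne1$. There are $\mu\in(0,1)$ and a $C^\infty$ function $\Psi$ near $0\in\R^2$ such that, for all large $n$,
\[
\ell_g(a^nb)=n\ell_g(a)+\Psi(\mu^n,n\mu^n).
\]
\end{prop}

\begin{proof}
Let $\phi_t$ be the geodesic flow on $T^1\widetilde\Sigma$, and $\omega$ its invariant contact form. Take a small disc $D$ transverse to the flow at a vector tangent to the oriented axis of $a$. Near that vector the return map is
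\[
P(w)=a^{-1}\phi_{t_0(w)}(w),
\]
and $P^*\omega=\omega+dt_0$ on $D$. So $P$ preserves the area form $d\omega$. Its fixed point is hyperbolic, and the eigenvalues $\mu^{\pm1}$ are positive because $\Sigma$ is orientable. Sternberg's normal form theorem for area-preserving maps \cite{St} gives $C^\infty$ coordinates with $d\omega=dx\wedge dy$ and
\[
P(x,y)=\big(x/m(xy),\ y\,m(xy)\big),\qquad m(0)=\mu<1,
\]
where $m$ is smooth.

Write $\omega|_D=x\,dy+dS$ with $S(0)=0$. Move each $w\in D$ to $\phi_{-S(w)}(w)$, keeping its coordinates. The formula for $P$ is unchanged, and now $\omega|_D=x\,dy$. Therefore
\[
dt_0=P^*(x\,dy)-x\,dy=xy\,\frac{m'(xy)}{m(xy)}\,d(xy).
\]
Thus $t_0=t_0(xy)$ is a smooth function of $xy$, with $t_0(0)=\ell_g(a)$. We work in a small coordinate square on which these formulas hold and $m<1$.

We have $ba^+\ne a^-$, since otherwise $b$ would reverse the axis of $a$ and fix a point. The orbit going from $a^-$ to $ba^+$ is backward asymptotic to the axis of $a$ and forward asymptotic to its $b$-translate. So, for some large $p,q$, it passes through $a^{-p}(x_0,0)$ and then through $ba^q(0,y_0)$, where $(x_0,0)$ and $(0,y_0)$ lie in our square. Following nearby orbits defines a local diffeomorphism of $D$,
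\[
T(w)=(a^pba^q)^{-1}\phi_{t_1(w)}(w),\qquad T(x_0,0)=(0,y_0),
\]
with $t_1$ smooth. The weak stable and unstable foliations are transverse, so $\partial_xT(x_0,0)$ is not vertical. By the implicit function theorem there are smooth functions $x(s),y(s)$ near $s=0$ with
\[
T\big(x(s),sy(s)\big)=\big(sx(s),y(s)\big),\qquad x(0)=x_0,\quad y(0)=y_0 .
\]

Suppose that a small $s>0$ satisfies
\begin{equation}\label{close}
s=m\big(sx(s)y(s)\big)^n .
\end{equation}
The first $n$ iterates of $w=(sx(s),y(s))$ stay in the square, and $P^nw=(x(s),sy(s))$. Hence $TP^nw=w$. This means that $a^{n+p}ba^q$ translates the geodesic through $w$, and so
\begin{equation}\label{period}
\ell_g(a^{n+p+q}b)=n\,t_0\big(sx(s)y(s)\big)+t_1\big(x(s),sy(s)\big).
\end{equation}

To solve \eqref{close}, write $m(sx(s)y(s))=\mu e^{sh(s)}$ with $h$ smooth, and put $s=\mu^nZ$. The equation becomes
\[
Z=\exp\big(u_2Z\,h(u_1Z)\big),\qquad (u_1,u_2)=(\mu^n,n\mu^n).
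\]
By the implicit function theorem it has a smooth solution $Z(u_1,u_2)$ near the origin with $Z(0,0)=1$. Write $t_0(sx(s)y(s))=\ell_g(a)+sh_1(s)$ with $h_1$ smooth. Since $s=u_1Z$ and $ns=u_2Z$, the right side of \eqref{period} is $n\ell_g(a)$ plus a smooth function of $(u_1,u_2)$. Replacing $n$ by $n-p-q$ changes $(u_1,u_2)$ by a fixed linear map, and the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{A}}

Suppose that $\ell_g$ is given by \eqref{alg}. Pass to a subgroup of finite index and use the notation of \S\ref{prelim}. Then $\ell_g(\gamma)=F_1(v(\gamma))$ for a continuous, positively homogeneous function $F_1$ on $\fa\oplus\fz$.

\subsection*{Step 1: the dependence is linear}
We claim that there are real numbers $c_\alpha$ with
\begin{equation}\label{lin}
\ell_g(\gamma)=\sum_{\alpha\in\Pi}c_\alpha\log r(\tau_\alpha(\gamma))\qquad(\gamma\in\Gamma).
\end{equation}

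Let $a_1,\dots,a_k$ be loxodromic. Choose $b_i$ satisfying \eqref{transv} and $b_ia_{i+1}^+\ne a_i^-$. The last condition excludes at most one coset of a cyclic subgroup, whose image is not Zariski dense in $\bG$, so such $b_i$ exist.

Let $\gamma_n$ be as in Lemma~\ref{prod}, and fix $o\in\widetilde\Sigma$. Consider the $\gamma_n$-periodic broken geodesic through $o$ whose successive steps are the elements $a_i^{\lfloor nt_i\rfloor}b_i$. Its segments have lengths $nt_i\ell_g(a_i)+O(1)$. The Gromov products at its vertices are bounded in $n$, because $b_i^{-1}a_i^-\ne a_{i+1}^+$. The local-to-global principle in hyperbolic spaces gives $\ell_g(\gamma_n)=n\sum t_i\ell_g(a_i)+O(1)$. Together with Lemma~\ref{prod}, this yields
\[
F_1\Big(\sum t_iv(a_i)\Big)=\sum t_i\ell_g(a_i)\qquad(t_i>0).
\]

If $\sum q_iv(a_i)=0$ with $q_i$ real, write each $q_i$ as a difference of two positive numbers. The last identity then gives $\sum q_i\ell_g(a_i)=0$. Hence there is a linear form $\varphi$ with $F_1(v(\gamma))=\varphi(v(\gamma))$ for all loxodromic $\gamma$. By (AMS), continuity and homogeneity, this holds for all $\gamma$. Since $\ell_g(\gamma)=\ell_g(\gamma^{-1})$, averaging over $\gamma$ and $\gamma^{-1}$ removes $z(\gamma)$ and leaves a linear form in $\lambda(\gamma)$. Expressing it in the basis $(\chi_\alpha)$ proves \eqref{lin}.

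\subsection*{Step 2: the expansion in the linear group}
By (PR), choose a loxodromic $a$ such that $\sigma(a)$ generates a Zariski-dense subgroup of a maximal torus $\mathbf T$. After conjugating, the hyperbolic part of $\sigma(a)$ is $\exp\lambda(a)$, and then $\fa\subset\operatorname{Lie}\mathbf T$.

In Steps 2 and 3, \emph{roots} and \emph{weights} are those of $\mathbf T$ over $\C$, unless they are called restricted. We write characters of $\mathbf T$ additively. For a character $\nu$, let $\zeta_\nu\in\C^\times$ be the inverse of its value at $\sigma(a)$. Zariski density says that
\begin{equation}\label{inj}
\nu\mapsto\zeta_\nu\ \text{ is an injective homomorphism.}
\end{equation}
Write $\nu|_\fa=\sum_{\alpha\in\Pi}n_\alpha(\nu)\alpha$, and let $\Phi_\alpha$ be the set of roots $\theta$ with $n_\alpha(\theta)=1$.

Fix $\alpha$, and let $e$ span the highest line of $V_\alpha$. Its weight is a character $\chi$ of $\mathbf T$. By (T) and the Poincar\'e--Birkhoff--Witt theorem, $V_\alpha\otimes\C$ is generated from $e$ by the root spaces $\fg_{-\theta}$ with $n_\alpha(\theta)\ge1$. So the other weights are $\chi-\nu$, where $\nu$ ranges over a finite set $W_\alpha$ of nonempty sums of such roots. In particular,
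\begin{equation}\label{height}
n_\alpha(\nu)\ge1,\qquad n_\beta(\nu)\ge0\ \ (\beta\in\Pi),\qquad|\zeta_\nu|<1\qquad\text{for }\nu\in W_\alpha .
\end{equation}
For $\theta\in\Phi_\alpha$, the weight space of $\chi-\theta$ is $\fg_{-\theta}e$. It is nonzero because $\fg_{-\theta}$ does not stabilize the highest line. Thus $\Phi_\alpha\subset W_\alpha$, and these weight spaces are lines.

Let $\pi=\pi_\alpha(a)$, and let $\pi_\nu$ be the projection onto the weight space of $\chi-\nu$. Choose $b\in\Gamma$ so that, for every $\alpha$, the matrix $B=\tau_\alpha(b)$ satisfies
\[
B_0:=\tr(\pi B)\ne0,\qquad\tr(\pi B\pi_\theta B)\ne0\quad(\theta\in\Phi_\alpha).
\]
This is possible by Zariski density. Indeed, as a function on $\bG$, the first expression is a nonzero matrix coefficient, and the second is a product of two nonzero matrix coefficients.

The only nonzero eigenvalue of $\pi B$ is $B_0$, and it is simple. So, for small $t\in\C^{W_\alpha}$, the eigenvalue of largest modulus of $(\pi+\sum t_\nu\pi_\nu)B$ is $B_0e^{H_\alpha(t)}$, with $H_\alpha$ holomorphic and $H_\alpha(0)=0$. The spectral projection of $\pi B$ for $B_0$ is $\pi B/B_0$. The formula for the derivative of a simple eigenvalue therefore gives
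\begin{equation}\label{der}
\frac{\partial H_\alpha}{\partial t_\theta}(0)=\frac{\tr(\pi B\pi_\theta B)}{B_0^2}\ne0\qquad(\theta\in\Phi_\alpha).
\end{equation}

Dividing $\tau_\alpha(a)^n$ by its top eigenvalue gives the real matrix $\pi+\sum\zeta_\nu^n\pi_\nu$. Hence $H_\alpha((\zeta_\nu^n)_\nu)$ is real for large $n$, and \eqref{lin} gives
\begin{equation}\label{algexp}
\ell_g(a^nb)-n\ell_g(a)=\mathrm{const}+\sum_\alpha c_\alpha H_\alpha\big((\zeta_\nu^n)_{\nu\in W_\alpha}\big).
\end{equation}
For a character $\nu$, let $C_\nu$ be the sum, over all $\alpha$, of the Taylor coefficients in $c_\alpha H_\alpha$ of the monomials $t_{\nu_1}\cdots t_{\nu_k}$ with $\nu_1+\dots+\nu_k=\nu$. This is a finite sum by \eqref{height}.

\subsection*{Step 3: comparison}
Let $\mu$ be as in Proposition~\ref{exp}, and let $\epsilon\in(0,1)$ not be a power of $\mu$. Apply Taylor's theorem, to a high enough order, to \eqref{algexp} and to $\Psi$. This gives polynomials $p_k$ such that
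\[
\sum_{|\zeta_\nu|>\epsilon}C_\nu\zeta_\nu^n-\sum_{k\ge0,\ \mu^k>\epsilon}p_k(n)\mu^{kn}=O(\epsilon^n).
\]
Both sums have finitely many nonzero terms. The generating function of the left side is rational, and by the estimate it has no pole of modulus less than $1/\epsilon$. The $\zeta_\nu$ are distinct by \eqref{inj}, and $\epsilon$ is arbitrarily small. It follows that
\[
C_\nu\ne0\quad\Longrightarrow\quad\zeta_\nu=\mu^k\text{ for some integer }k\ge1 .
\]
If roots $\theta,\theta'$ satisfy $\zeta_\theta=\mu^k$ and $\zeta_{\theta'}=\mu^{k'}$ with $k,k'\geq1$, then $k'\theta=k\theta'$ by \eqref{inj}. The root system of $\mathbf T$ is reduced, so $\theta=\theta'$. Thus
\begin{equation}\label{one}
\text{at most one root }\theta\text{ has }C_\theta\ne0 .
\end{equation}

Suppose that $c_\alpha\ne0$, and let $\theta$ be a root with $\theta|_\fa=\alpha$. No monomial of $H_\beta$ with $\beta\ne\alpha$ contributes to $C_\theta$, by \eqref{height} and $n_\beta(\theta)=0$. No monomial of $H_\alpha$ of degree at least two contributes, since $n_\alpha(\theta)=1$. So $C_\theta\ne0$ by \eqref{der}. Since $\ell_g\neq0$, we conclude from \eqref{one} that exactly one $c_\alpha$ is nonzero.

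Now that the other $c_\beta$ vanish, the same argument gives $C_\theta\ne0$ for every $\theta\in\Phi_\alpha$. So $\Phi_\alpha$ has one element. Consequently the restricted root space $\fg_\alpha$ is a line, and $\fg_{2\alpha}=[\fg_\alpha,\fg_\alpha]=0$. Also, $\alpha+\beta$ is not a restricted root for any $\beta\in\Pi\setminus\{\alpha\}$, so $\alpha$ is isolated in the Dynkin diagram. The simple factor of $\bG$ containing $\alpha$ is therefore $\mathrm{PGL}_2$.

Let $\sigma_0:\Gamma\to\mathrm{PGL}_2(\R)=\Isom(\Hy^2)$ be the projection of $\sigma$ to this factor. By \eqref{lin}, $\ell_g=c\,\ell_{\sigma_0}$ for some $c>0$. The lengths of nontrivial elements are bounded below, so $\sigma_0$ is discrete and faithful. Thus $\ell_g$ is Fuchsian. By the theorem of Otal and Croke, $g$ has constant curvature. \qed

\section{Proof of Theorem~\ref{B}}

An \emph{exponential polynomial} over a field $K$ of characteristic zero is a sequence given by a finite sum $u(n)=\sum_\zeta p_\zeta(n)\zeta^n$, with \emph{bases} $\zeta\in K^\times$ and polynomials $p_\zeta$. This expression is unique. These sequences are exactly the solutions of linear recurrences whose characteristic roots lie in $K^\times$. Such a recurrence can be run backwards, so a nonzero exponential polynomial is nonzero for infinitely many $n\geq 0$.

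\begin{lemma}\label{rec}
Let $K$ be a field with a non-archimedean absolute value, whose residue field $k$ has characteristic zero. Given finitely many exponential polynomials $u$ over $K$, there is an infinite set $E\subset\mathbb N$ on which each $\log|u(n)|$ is either identically $-\infty$ or an affine function of $n$.
\end{lemma}

\begin{proof}
Let $A\subset K^\times$ be the group generated by all the bases, $A_1$ its subgroup of elements of absolute value one, and $\bar A$ the image of $A_1$ in $k^\times$. These groups are finitely generated. Restricting $n$ to multiples of $q$ replaces each of them by its group of $q$th powers. So we may assume that $\bar A$ is torsion-free. Discard the sequences that are now identically zero.

For each remaining $u$, choose a base $\zeta_0$ of largest absolute value among those that occur in it. Since $|n|\le1$, we have $u(n)=\zeta_0^n(w(n)+o(1))$, where $w$ is a nonzero exponential polynomial with bases in $A_1$. The sequence $w$ satisfies a monic recurrence with roots in $A_1$, and hence with coefficients of absolute value at most one. By the ultrametric inequality, $|w(n)|$ attains a positive maximum, say at $n_0$. The reduction $\bar w$ of $w/w(n_0)$ satisfies the reduced recurrence. It is therefore a nonzero exponential polynomial over $k$ with bases in $\bar A$.

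Such exponential polynomials form a ring isomorphic to the group ring $k[n][\bar A]$. This is a domain, because $\bar A$ is free abelian. So the product of all the $\bar w$ is nonzero for infinitely many $n$. For all large such $n$, each $u$ satisfies $|u(n)|=|\zeta_0|^n|w(n_0)|$.
\end{proof}

Suppose that Theorem~\ref{B} fails for $g$. Replace $\Gamma$ by the intersection of its subgroups of index at most $[\Isom(X):\Isom(X)^\circ]$. By \eqref{norm}, there are representations $\rho_{ij}:\Gamma\to\SL_d(\C)$, for $i\le s$ and $j\in\mathbb N$, and numbers $c_j>0$, such that
\begin{equation}\label{conv}
\frac{c_jN\big((\log r(\rho_{ij}(\gamma)))_i\big)}{\ell_g(\gamma)}\longrightarrow1\qquad\text{uniformly in }\gamma\ne1 .
\end{equation}
Here we have added trivial summands to make all dimensions equal to $d$.

\subsection*{Step 1: the sequence $c_j$ is bounded}
Put $\rho_j=\bigoplus_i\rho_{ij}$, of dimension $D=sd$. Since $N$ is a norm, there is $C$ such that for all large $j$,
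\[
C^{-1}\ell_g(\gamma)\le c_j\log r(\rho_j(\gamma))\le C\ell_g(\gamma).
\]
Fix such a $j$. By the lower bound there is $\epsilon_j>0$ such that $\|\rho_j(\gamma)-I\|\ge r(\rho_j(\gamma))-1\ge\epsilon_j$ for all $\gamma\ne1$.

Let $S$ be a finite symmetric generating set containing $1$, and put $R_n=\max_{\gamma\in S^n}\|\rho_j(\gamma)\|$. The images of distinct elements of $S^n$ are at least $\epsilon_j/R_n$ apart. Comparing volumes in the space of matrices gives
\[
\#S^n\le(1+2R_n^2/\epsilon_j)^{2D^2}.
\]
The Berger--Wang theorem \cite{BW} states that
\[
\lim_n\frac1n\log R_n=\limsup_n\frac1n\max_{\gamma\in S^n}\log r(\rho_j(\gamma)).
\]
By the upper bound, the right side is at most $C'/c_j$, with $C'$ independent of $j$. Thus the exponential growth rate of $\#S^n$, which is positive, is at most $4D^2C'/c_j$. So $c_j$ is bounded, and we may assume that $c_j\to c\in[0,\infty)$.

\subsection*{Step 2: the case $c>0$}
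For each $\gamma$, the eigenvalues of $\rho_{ij}(\gamma)$ are bounded in $j$. Pass to a subsequence along which the characters of the $\rho_{ij}$ converge pointwise. A pointwise limit of $d$-dimensional complex characters is again such a character, because characters are characterized by the polynomial identities defining pseudocharacters \cite[Theorem 1]{Ta}.

Let $\rho_{i\infty}$ be representations with the limiting characters. Traces of powers determine eigenvalues continuously, so $r(\rho_{ij}(\gamma))\to r(\rho_{i\infty}(\gamma))$. By \eqref{conv}, $\ell_g$ is algebraic. This contradicts Theorem~\ref{A}.

\subsection*{Step 3: the case $c=0$}
Fix a nonprincipal ultrafilter $\mathcal U$. For a complex sequence $y=(y_j)$, put $|y|=\lim_{\mathcal U}|y_j|^{c_j}$. The sequences with $|y|<\infty$, modulo those with $|y|=0$, form a field $K$. Since $c_j\to0$, the absolute value is non-archimedean and equals one on nonzero integers. So the residue field has characteristic zero.

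Fix an aligned pair $(a,b)$. For $i\le s$ and $1\le k\le d$, put
\[
u_{ik}(n)=\big(\tr\textstyle\bigwedge^k\rho_{ij}(a^nb)\big)_j\in K .
\]
These elements belong to $K$ by \eqref{conv}. Applying \eqref{conv} to $a^{\pm1}$ shows that the eigenvalues of $\bigwedge^k\rho_{ij}(a)$, listed in any order for each $j$, define elements of $K^\times$. By the Cayley--Hamilton theorem, each $u_{ik}$ is an exponential polynomial over $K$.

The elementary bounds between the roots and the coefficients of a polynomial give, for every complex $d\times d$ matrix $M$,
\[
r(M)/2\le\max_{1\le k\le d}\big|\tr\textstyle\bigwedge^kM\big|^{1/k}\le d\,r(M).
\]
Since $c_j\to0$, the constants disappear in the limit, and \eqref{conv} gives
\[
\ell_g(a^nb)=N(x(n)),\qquad\text{where } x_i(n)=\max_k\tfrac1k\log|u_{ik}(n)| .
\]
Each $x_i(n)$ is finite, because $u_{id}=1$. A maximum of finitely many affine functions is eventually affine. So, by Lemma~\ref{rec}, there are $p,q\in\R^s$ with $x(n)=np+q$ on an infinite set $E$. On $E$, the sequence
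\[
f(n)=\ell_g(a^nb)-n\ell_g(a)
\]
therefore agrees with the convex function $t\mapsto N(tp+q)-t\ell_g(a)$.

All pairs $(a,a^nb)$ with $n\geq0$ are aligned, so $f$ is strictly increasing by \eqref{strict}. Convexity then forces $f(n)\to\infty$ along $E$. But $f(n)\le d(o,bo)$ for a point $o\in\widetilde\Sigma$ on the axis of $a$. This contradiction proves Theorem~\ref{B}. \qed

\section{Proof of Theorem~\ref{C}}

Fix a Fuchsian length function $\ell_0$. Theorem~\ref{C} follows from the next statement.

\begin{prop}\label{super}
Let $\rho$ be an action on a Riemannian symmetric space $X$ of noncompact type. If $\Delta(\ell_\rho,\ell_0)<\infty$ and $\ell_\rho$ is superadditive, then $\ell_\rho$ is Fuchsian.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $L$ be $\ell_g$, or $i(\nu,\cdot)$ with $\nu$ filling. Then $L$ is superadditive and $\Delta(L,\ell_0)<\infty$. If $\Delta(\ell_\rho,\ell_0)=\infty$, then $\Delta(\ell_\rho,L)=\infty$. Otherwise Proposition~\ref{super} gives an aligned pair, independent of $L$, with $\ell_\rho(ab)<\ell_\rho(a)+\ell_\rho(b)$. If $k_1\ell_\rho\le L\le k_2\ell_\rho$, then
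\[
k_2\ell_\rho(ab)\ge L(ab)\ge L(a)+L(b)\ge k_1\big(\ell_\rho(a)+\ell_\rho(b)\big).
\]
Hence $\Delta(\ell_\rho,L)\ge\log\big((\ell_\rho(a)+\ell_\rho(b))/\ell_\rho(ab)\big)>0$.
\end{proof}

We now prove Proposition~\ref{super}. Pass to a subgroup of finite index that maps into $\Isom(X)^\circ$. Apply \S\ref{prelim} to the adjoint representations $\rho_i$ on the simple factors of $\Isom(X)^\circ$. We return to the original group in Step 4.

On each irreducible factor of $X$, the metric is a multiple of the Killing form. So $\ell_\rho(\gamma)^2$ is a positively weighted sum of the squared logarithms of the moduli of the eigenvalues of the $\rho_i(\gamma)$. Thus $\ell_\rho(\gamma)=|v(\gamma)|$ for a Euclidean norm on $\fa\oplus\fz$.

\subsection*{Step 1: reduction to rank one}
The commutator subgroup of $\Gamma$ has Zariski-dense image in $\bG$. By (PR) it contains a loxodromic element $a_1$, and $z(a_1)=0$. Let $a_2$ be any loxodromic element.

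The elements $h\in\Gamma$ for which the axes of $a_1$ and $ha_2h^{-1}$ meet in $\widetilde\Sigma$ form finitely many double cosets $\langle a_1\rangle h\langle a_2\rangle$. The Zariski closure of their image has dimension at most twice the absolute rank of $\bG$, which is less than $\dim\bG$. We can therefore choose $h$ so that these axes are disjoint, and so that \eqref{transv} holds with $(b_1,b_2)=(h,h^{-1})$ for both pairs $(a_1,a_2^{\pm1})$.

For one choice of $a_3\in\{a_2,a_2^{-1}\}$, the pair $(a_1,ha_3h^{-1})$ is aligned, and so is the pair of $n$th powers. Superadditivity and Lemma~\ref{prod} give
\[
|v(a_1)+v(a_3)|\ge|v(a_1)|+|v(a_3)| .
\]
The norm is Euclidean, so $v(a_3)\in\R_+v(a_1)$. Hence $z(a_2)=0$, and $\lambda(a_2)$ lies on one of two fixed rays. By (AMS) and (B), $z=0$ and $\dim\fa=1$.

So $\bG(\R)$ has exactly one noncompact simple factor $G_0$, of real rank one. Let $Y$ be its symmetric space and $\sigma_0:\Gamma\to G_0$ the projection of $\sigma$. Then $\ell_\rho$ is a positive multiple of $\ell_{\sigma_0}$.

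If the translation lengths of an isometric action of a hyperbolic group are bounded below by a positive multiple of stable word length, then its orbit maps are quasi-isometric embeddings \cite{DGLM}. This applies to $\sigma_0$. Hence $\partial\Gamma$ is equivariantly homeomorphic to the limit set $\Lambda\subset\partial Y$, and we identify the two. Moreover, all geodesics with endpoints in $\Lambda$ lie within a bounded distance of a $\Gamma$-orbit.

\subsection*{Step 2: $\Lambda$ contains a rectifiable arc}
Let $(\tau,V)$ be the representation in (T) for the unique simple restricted root $\alpha$. The orbit of the highest line gives a smooth equivariant embedding $\xi\mapsto[e_\xi]$ of $\partial Y$ in $\mathbb P(V)$. The dual representation gives an embedding $\eta\mapsto[f_\eta]$ in $\mathbb P(V^*)$, with $f_\eta(e_\xi)\ne0$ for $\xi\ne\eta$. For $a\ne1$, the top spectral projection of $\tau(a)$ is
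\[
\pi(a)=\frac{e_{a^+}\otimes f_{a^-}}{f_{a^-}(e_{a^+})}.
\]
The function $\ell_\rho$ is a positive multiple of $\log r(\tau(\cdot))$. So, for aligned $(a,b)$, superadditivity gives
\[
|\tr(\pi(a)\pi(b))|=\lim_n\frac{r(\tau(a^nb^n))}{r(\tau(a))^n\,r(\tau(b))^n}\ge1 .
\]
By the density of pairs of fixed points, it follows that
\begin{equation}\label{mono}
\left|\frac{f_{\eta'}(e_\xi)}{f_\eta(e_\xi)}\right|\ge\left|\frac{f_{\eta'}(e_{\xi'})}{f_\eta(e_{\xi'})}\right|
\end{equation}
whenever $\eta,\eta',\xi',\xi\in\Lambda$ are distinct and in cyclic order, for either orientation.

By irreducibility, there are $\eta_0,\dots,\eta_m\in\Lambda$ such that the $f_{\eta_i}$ form a basis of $V^*$. Let $I\subset\Lambda$ be a nondegenerate closed arc avoiding these points. The affine coordinates $f_{\eta_i}(e_\xi)/f_{\eta_0}(e_\xi)$ are continuous and nonzero on $I$, so they are monotone by \eqref{mono}. Thus $I$ is rectifiable in $\mathbb P(V)$, and therefore in the smooth manifold $\partial Y$.

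\subsection*{Step 3: $Y$ is a hyperbolic plane}
Choose a point $\infty\in\Lambda\setminus I$. Identify $\partial Y\setminus\{\infty\}$ with the unipotent radical $U$ of the stabilizer of $\infty$. In exponential coordinates $U=\fg_\alpha\oplus\fg_{2\alpha}$, where $\fg_{2\alpha}$ may be zero, and
\[
(x_1,y_1)(x_2,y_2)=\big(x_1+x_2,\ y_1+y_2+\tfrac12[x_1,x_2]\big).
\]
Left translations and the dilations $\delta_R(x,y)=(Rx,R^2y)$ are induced by elements of $G_0$.

Parametrize $I$ by Euclidean arclength, as $c(t)=(x(t),y(t))$. At points of differentiability put $w=y'-\frac12[x,x']$. Both $x'$ and $w$ are unchanged by left translation. After choosing an interior parameter value, we may therefore assume that it is $t=0$ and that $c(0)=0$, by shifting $t$ and conjugating $\sigma_0$. There are two cases.

\emph{Case 1: $w\ne0$ at some interior point of differentiability.} Take this point to be $0$. Then $c(t)=(O(t),\,tw(0)+o(t))$. So, for each $t\in\R$,
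\[
\delta_R\,c(t/R^2)\to(0,tw(0))\qquad(R\to\infty).
\]

\emph{Case 2: $w=0$ almost everywhere.} Then $x'\ne0$ almost everywhere, since $c'\neq0$ almost everywhere. Take $0$ to be a Lebesgue point of $x'$ with value $u\ne0$. Then $x(t)=tu+o(t)$, and
\[
y(t)=\frac12\int_0^t\big([x(s)-su,\,x'(s)]+[su,\,x'(s)-u]\big)\,ds=o(t^2).
\]
So $\delta_R\,c(t/R)\to(tu,0)$ for each $t\in\R$.

In both cases there is a line $l\subset U$, each point of which is a limit of points of $\delta_R\Lambda$ as $R\to\infty$. Let $o\in Y$ lie on the geodesic from $0$ to $\infty$. The points $\delta_R^{-1}o$ lie on the same geodesic, whose endpoints are in $\Lambda$. So there are $\gamma_R\in\Gamma$ such that $\delta_R\sigma_0(\gamma_R)$ stays in a compact subset of $G_0$. Let $h$ be a limit of these elements along a sequence $R\to\infty$. Along that sequence,
\[
\delta_R\Lambda=\delta_R\sigma_0(\gamma_R)\Lambda\to h\Lambda
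\]
in the Hausdorff topology. Hence $l\cup\{\infty\}\subset h\Lambda$. Both sets are topological circles, so they are equal.

The set $h\Lambda$ is invariant under a Zariski-dense subgroup of $G_0$. It is therefore Zariski dense in the flag variety $\partial Y$, in which $U$ is a Zariski-open cell. So the line $l$ is Zariski dense in $U$. Thus $\dim U=1$ and $Y=\Hy^2$ up to scale, and $\sigma_0$ is a Fuchsian representation.

\subsection*{Step 4: return to the original group}
We have shown that $\ell_\rho=c\,\ell_{\sigma_0}$ on a subgroup $\Gamma'$ of finite index, which we may take to be normal. For $\gamma\in\Gamma$, the Fuchsian representations $\sigma_0$ and $\sigma_0(\gamma\,\cdot\,\gamma^{-1})$ of $\Gamma'$ have the same length function. They are therefore conjugate by a unique element $j(\gamma)\in\Isom(\Hy^2)$. By uniqueness, $j$ is a homomorphism extending $\sigma_0$. Taking powers gives $\ell_\rho=c\,\ell_j$ on all of $\Gamma$. These lengths are bounded below on nontrivial elements, so $j$ is discrete and faithful. Hence $\ell_\rho$ is Fuchsian. \qed

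\end{document}
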